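# Optimal local law for the Conjugate Kernel matrix of a multi-layer neural network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Conjugate Kernel of a feed-forward network of fixed depth, with Gaussian weights and biases, Lipschitz activations, and widths proportional to the number $n$ of samples. We prove that its empirical spectral distribution lies within $n^{-1+\varepsilon}$ of a deterministic measure in Kolmogorov distance, which is optimal up to the factor $n^\varepsilon$. The corresponding local law holds on the whole upper half-plane. The data need not be approximately orthogonal, and no regularity of the deterministic measure is assumed. We also obtain an equivalent for quadratic forms of the resolvent, with a finite-rank correction that accounts for the second Hermite coefficients of the activations.

## 1. Introduction

A feed-forward neural network transforms its inputs by alternating linear maps and entry-wise nonlinear functions. The Gram matrix of the features produced by the last hidden layer is called the Conjugate Kernel. Its spectrum controls the training of the read-out layer. When the weights are random and the widths are comparable to the number $n$ of samples, this spectrum remains different from its infinite-width version, and its study belongs to random matrix theory.

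For one layer, the limiting spectral distribution was found in [PW17] and established under general hypotheses in [LLC18] and [BP21]. Fan and Wang [FW20] treated several layers. They showed that for approximately orthogonal data the limit is an iterated free convolution with Marčenko-Pastur distributions.

Quantitative versions are due to Chouard [Cho23] and, independently, to Schröder, Cui, Dmitriev and Loureiro [SCDL23]. For typical random data, the main theorem of [Cho23] approximates the Stieltjes transform with an error $\log n/\sqrt n$, multiplied by an unspecified power of $1/\Im z$. It yields a speed $n^{-\theta}$ in Kolmogorov distance for some $\theta>0$. For such data, its estimate on the resolvent itself is informative only if the second Hermite coefficients of the activations vanish. The same condition appears in the study of outliers in deep networks [WWF24]. Without it, additional outliers may occur already for one layer [BP22, CWKM26]. All these multi-layer results assume approximate orthogonality.

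More recently, the optimal local laws of [KY17] were extended to sample covariance matrices of centered vectors with dependent coordinates [FMPW26, MM26], and edge universality followed [CL26]. These theorems hold on regular spectral domains and take the population covariance as given. For the last layer of a network, this covariance is a random nonlinear function of all the preceding layers, so they do not provide a deterministic equivalent.

Our main result is Theorem 7.1. From the infinite-width kernels of the network we build matrices $M_1,\dots,M_L$, one for each layer. A system of $L$ scalar equations then defines a matrix $\mathbf G(z)=(\sum_l c_l(z)M_l-z)^{-1}$ and a probability measure $\chi$. For the Conjugate Kernel $K_L$ we prove that, with overwhelming probability,
$$\operatorname{Kol}(\mu_{K_L},\chi)\le \frac{n^\varepsilon}{n},\qquad \Big|\frac1n\operatorname{Tr}A\big((K_L-z)^{-1}-\mathbf G(z)\big)\Big|\le \frac{n^\varepsilon\|A\|}{n\,\Im z}.$$
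This goes beyond the results above in four ways.

1. The speed is $1/n$ instead of $1/\sqrt n$, and the scale $\Im z\approx1/n$ is reached. For Gaussian data and centered activations, $\chi$ is exactly the iterated free convolution of [FW20, Cho23].
2. The samples may have correlations of order one, as for $K_0=(2^{-|a-b|})_{a,b}$. To our knowledge, even the global law is new in this case for several layers.
3. Edges, cusps, small gaps and the origin are all covered. Already for one layer, this removes the regularity hypothesis from the bound $1/(n\Im z)$ of [FMPW26].
4. Quadratic forms of the resolvent are approximated without any condition on the second Hermite coefficients. The speed is optimal in the bulk when the infinite-width features are centered.

Remark 7.4 lists what we do not prove.

The proof reveals the neurons one at a time, from the first layer to the last. Neurons that are not yet revealed are replaced by a complex multiple of their covariance. A martingale interpolation of this type was used for ridge regression by Cheng and Montanari [CM24]. It is a discrete form of the method of characteristics [HL19, vSW19], of which [MM26, CEH26, HK26] are recent developments. Our Hermite decomposition comes from [FW20, Cho23], and the finite-rank correction generalizes a term found by El Karoui [EK10]. The main new step is a martingale expansion of the nonlinear part of the covariances, through all the layers, whose increments are small enough to be carried along the interpolation.

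### 1.1. Overview of the article

Section 2 collects probabilistic tools. Section 3 studies the covariance map of one layer, and Section 4 the self-consistent system. Section 5 introduces the network and expands its covariances. Section 6 carries out the interpolation, and Section 7 states and proves the main theorem. The Appendix converts bounds on Stieltjes transforms into a bound in Kolmogorov distance.

### 1.2. General notations and definitions

We write $\|\cdot\|$ for the Euclidean and spectral norms, and $\|\cdot\|_F$, $\|\cdot\|_1$, $\|\cdot\|_{\max}$ for the Frobenius, trace and entry-wise maximum norms. The Hadamard product is denoted by $\circ$, and $\operatorname{diag}X$ is the diagonal part of $X$. The Schur multiplier norm $\|X\|_\circ=\sup_{\|A\|\le1}\|A\circ X\|$ satisfies
$$\|X\|_{\max}\le\|X\|_\circ\le\|X\|,\qquad \|uv^\top\|_\circ\le\|u\|_{\max}\|v\|_{\max},$$
and $\|DX\|_\circ,\|XD\|_\circ\le\|D\|\|X\|_\circ$ for diagonal $D$.

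The spectral parameter is $z\in\mathbb C^+$, and $\eta=\Im z$. The empirical spectral distribution of $K$ is $\mu_K$. A measure $\nu$ has Stieltjes transform $g_\nu(z)=\int(t-z)^{-1}\nu(dt)$ and distribution function $F_\nu$, and $\operatorname{Kol}(\mu,\nu)=\sup|F_\mu-F_\nu|$. The free convolution $\mathrm{MP}(\gamma)\boxtimes\nu$ is characterized by the equation $g=\int((1-\gamma-\gamma zg)t-z)^{-1}\nu(dt)$.

If $H$ is complex symmetric and $-\Im H\succeq\eta$, then $G=H^{-1}$ satisfies
$$\|G\|\le1/\eta,\qquad \Im G=G(-\Im H)G^*.\tag{1.1}$$

The letter $\mathcal N$ denotes a standard Gaussian variable. The constant $C$ may change from line to line. It depends only on the constants in the hypotheses, and $n$ is always large enough.

## 2. Technical tools

### 2.1. Stochastic domination and martingales

An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(n^{-p})$ for every $p$. We write $X\prec Y$, or $X=O_\prec(Y)$, if $|X|\le n^\varepsilon Y$ w.o.p. for every $\varepsilon>0$, uniformly in all parameters. For matrices this refers to the spectral norm.

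Every variable whose conditional expectation we take has $L^p$ norms at most $C_pn^C$. Hence $X\prec a$, with a deterministic $a\ge n^{-C}$, implies $\mathbb E[|X|\mid\mathcal F]\prec a$.

**Lemma 2.1.** *Let $x_1,\dots,x_J$, with $J\le Cn$, be adapted complex numbers or real symmetric $n\times n$ matrices. Suppose that $x_j\prec a_j$ and $\mathbb E[x_j\mid\mathcal F_{j-1}]\prec b_j$, with deterministic $a_j\ge n^{-C}$ and $b_j\geq 0$. Then*
$$\sum_{i\le j}x_i\prec\Big(\sum_{i\le j}a_i^2\Big)^{1/2}+\sum_{i\le j}b_i .$$

*Proof.* Replace $x_j$ by $x_j\mathbf 1\{\|x_j\|\le n^\varepsilon a_j\}$. This changes nothing w.o.p., and it changes the conditional means by $O_\prec(n^{-p})$ for every $p$. After centering, apply the matrix Azuma inequality [Tro12, Theorem 7.1]: a martingale with symmetric increments of norms at most $\alpha_i$ exceeds $t$ in norm with probability at most $2n\exp(-t^2/8\sum\alpha_i^2)$. ∎

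### 2.2. Concentration framework

**Lemma 2.2.** *Let $y\in\mathbb R^n$ be a $C$-Lipschitz function of a standard Gaussian vector, with $\|\mathbb Ey\|\le C$. Set $\Sigma=\mathbb E[yy^\top]$ and $\hat y=y\circ y-\mathbb E[y\circ y]$. Then $\|\Sigma\|\le C$, $\|y\|_{\max}\prec1$, and for any deterministic complex matrix $Q$ the four quantities*
$$\|Qy\|,\qquad \|Q\hat y\|,\qquad y^\top Qy-\operatorname{Tr}Q\Sigma,\qquad y^\top Q\hat y-\mathbb E[y^\top Q\hat y]$$
*are $O_\prec(\|Q\|_F)$. In the first two, $Q$ may be rectangular.*

*Proof.* We use the Gaussian inequality $\|F-\mathbb EF\|_{L^p}\le C_p\|\,|\nabla F|\,\|_{L^p}$ [Pis86, Theorem 2.2]. It gives $\|x^\top y\|_{L^p}\le C_p\|x\|$, and hence the bounds on $\Sigma$, $\|y\|_{\max}$ and $\|Qy\|$. The gradient of $y^\top Qy$ in $y$ is $(Q+Q^\top)y$, which gives the third quantity. Taking $Q$ diagonal there bounds $x^\top\hat y$, and therefore $\|Q\hat y\|$. Finally, the gradient of $y^\top Q\hat y$ is $Q\hat y+2y\circ Q^\top y$. ∎

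### 2.3. Negligible increments

Let $\mathcal F$ be a $\sigma$-field such that, w.o.p., the conditional law of $y$ satisfies the hypotheses of Lemma 2.2. We call $\mathcal F$-measurable objects *predictable*. A random matrix $E$ is *negligible* if, for every predictable $Q$ with $\|Q\|_F\le1$,
$$\|E\|\prec n^{-1},\qquad \operatorname{Tr}QE\prec n^{-1},\qquad \mathbb E[\operatorname{Tr}QE\mid\mathcal F]\prec n^{-3/2}.$$

**Lemma 2.3.**

1. *Let $\mathcal M$ be a predictable linear map whose norms from $\|\cdot\|_\circ$ to $\|\cdot\|$, and from $\|\cdot\|_F$ to itself, are $O_\prec(1)$. Then $\mathcal M[yy^\top-\Sigma]/n$ is negligible.*
2. *Any matrix of norm $O_\prec(n^{-2})$ is negligible.*
3. *If $E,E'$ are negligible and $A$ is predictable with $\|A\|\prec1$, then $E^\top$, $E+E'$, $AE$, $EA$, $EAE'$ and $EAyy^\top/n$ are negligible.*

*Proof.* For (1), we have $\|yy^\top-\Sigma\|_\circ\prec1$. Moreover $\operatorname{Tr}Q\mathcal M[X]=\operatorname{Tr}Q'X$ for a predictable $Q'$ with $\|Q'\|_F\prec1$, so Lemma 2.2 applies, and the conditional mean is zero. In (2) the Frobenius norm is $O_\prec(n^{-3/2})$. In (3) only the last matrix needs a comment: $|y^\top QEAy|/n\le\|Q^\top y\|\|E\|\|Ay\|/n\prec n^{-3/2}$. ∎

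## 3. Covariance matrices of functions of Gaussian vectors

### 3.1. Hermite decomposition

Fix a non-constant Lipschitz function $f$, and parameters $\sigma_W>0$ and $\sigma_B,\sigma_{B'}\ge0$. Given $K\succeq0$ of size $n$, let $u$ be a centered Gaussian vector with covariance $S=\sigma_W^2K+\sigma_B^2I$. Let $u'$ be an independent standard Gaussian vector, and set
$$y=f(u)+\sigma_{B'}u',\qquad \Phi(K)=\mathbb E[yy^\top].$$

Let $\hat H_r$ be the orthonormal Hermite polynomials. Define $h_r(q)=q^{-r/2}\,\mathbb E[f(\sqrt q\mathcal N)\hat H_r(\mathcal N)]$, and let $\Delta_r$ be the diagonal matrix with entries $h_r(S_{aa})$. Mehler's formula gives $\Phi(K)=\sigma_{B'}^2I+\sum_{r\ge0}\Delta_rS^{\circ r}\Delta_r$, as in [Cho23, Section 3]. We group the terms as
$$\Phi(K)=mm^\top+DKD+N,\tag{3.1}$$
where
$$m=\mathbb Ey=(h_0(S_{aa}))_a,\qquad D=\sigma_W\Delta_1,\qquad N=\sigma_{B'}^2I+\sigma_B^2\Delta_1^2+\sum_{r\ge2}\Delta_rS^{\circ r}\Delta_r .$$
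We also set $\Gamma=\sigma_W^2\Delta_2$. All these objects are functions of $K$.

We call $K\succeq0$ *regular* if $\|K\|\le C$ and all its $2\times2$ principal submatrices are $\succeq1/C$.

**Lemma 3.1.** *Let $K$ be regular.*

1. *The entries $m_a,D_{aa},N_{aa}$ are smooth functions of $K_{aa}$. For $a\ne b$, $N_{ab}=K_{ab}^2\,\psi(K_{aa},K_{bb},K_{ab})$, where $\psi$ is smooth on the positive definite $2\times2$ matrices and $\psi(K_{aa},K_{bb},0)=\Gamma_{aa}\Gamma_{bb}$.*
2. *The $2\times2$ principal submatrices of $\Phi(K)$ are $\succeq1/C$, and $\|\Phi(K)-mm^\top\|\le C$.*
3. *$N\succeq0$. If $f$ is not affine, or if $\sigma_B+\sigma_{B'}>0$, then $N\succeq1/C$.*
4. *$|\operatorname{Cov}(y_a^2,y_b^2)|\le C|K_{ab}|$.*

*Proof.* (1) A non-degenerate Gaussian density is smooth in its covariance. The Hermite series shows that $N_{ab}$ vanishes to second order at $K_{ab}=0$, and Taylor's formula defines $\psi$.

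(2) The pair $(u_a,u_b)$ has full support and $f$ is continuous and non-constant. So no non-trivial combination of $y_a$ and $y_b$ vanishes almost surely. The lower bound is uniform by compactness. The upper bound is the Gaussian Poincaré inequality.

(3) Every term of $N$ is positive semi-definite, and the case of an affine $f$ with bias is immediate. Otherwise, note that the correlations $\varrho_{ab}$ of $u$ satisfy $|\varrho_{ab}|\le1-1/C$ for $a\neq b$, and $\sum_b\varrho_{ab}^2\le C$. Choose a constant $r_0\ge2$ such that $\sum_{b\ne a}|\varrho_{ab}|^{r_0}\le1/2$ for all $a$.

The diagonal entries of $\sum_{r\ge r_0}\Delta_rS^{\circ r}\Delta_r$ are the squared distances, in Gaussian $L^2$, from $f(\sqrt{S_{aa}}\,\cdot)$ to the polynomials of degree less than $r_0$. They are at least $1/C$ by compactness, since a non-affine Lipschitz function is not a polynomial. Normalize this matrix to have a unit diagonal. By Cauchy-Schwarz its other entries are then at most $|\varrho_{ab}|^{r_0}$ in modulus, so it is $\succeq1/2$.

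(4) Apply Mehler's formula to $f^2$. The case $a=b$ is trivial because $K_{aa}\ge1/C$. ∎

### 3.2. Differentials of the covariance map

Primes denote differentials at $K$.

**Lemma 3.2.** *Let $K$ be regular with $\|m\|\le C$, and let $X$ be symmetric.*

1. *$\|D'[X]\|+\|N'[X]\|\le C\|X\|_\circ$ and $\|D'[X]\|_F+\|N'[X]\|_F\le C\|X\|_F$.*
2. *$\Phi'$ is bounded for each of the norms $\|X\|_\circ$, $\|X\|_F$, $\|X\|_{\max}$ and $\|X\|+\sqrt n\|X\|_{\max}$.*
3. *$|N'[X]_{ab}|\le C|K_{ab}|\|X\|_{\max}$ and $|(\Phi'[X]-DXD)_{ab}|\le C(|K_{ab}|+|m_a|+|m_b|)\|X\|_{\max}$.*
4. *If $\|X\|_{\max}$ is small enough, the $(a,b)$ entry of $N(K+X)-N(K)-N'[X]-\Gamma(X\circ X)\Gamma$ is at most $C(|K_{ab}|+\|X\|_{\max})\|X\|_{\max}^2$ in modulus.*

*Proof.* By Lemma 3.1(1),
$$N'[X]=\alpha\circ X+(\operatorname{diag}X)\beta+\beta^\top\operatorname{diag}X,$$
with $\alpha_{ab}=2(\Gamma K\Gamma)_{ab}+O(K_{ab}^2)$ and $\beta_{ab}=O(K_{ab}^2)$. On the diagonal these estimates are trivial. Since $\sum_bK_{ab}^2\le C$, Schur's test gives $\|\alpha\|+\|\beta\|\le C$. Also $D'[X]_{aa}$ and $m'[X]_a$ are $O(|X_{aa}|)$. Assertions (1) to (3) now follow from
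$$\Phi'[X]=DXD+D'[X]KD+DKD'[X]+m'[X]m^\top+m\,m'[X]^\top+N'[X].$$

For (4), consider the Hessian of $N_{ab}$ for $a\ne b$. At $K_{ab}=0$ it is the quadratic form $2\Gamma_{aa}\Gamma_{bb}X_{ab}^2$. At $K$ its coefficients differ from these by $O(|K_{ab}|)$. The case $a=b$ is again trivial. ∎

## 4. The self-consistent system

Let $M_1,\dots,M_L$ be positive semi-definite matrices of size $n$, with $\|M_l\|\le C$ and $M_L\succeq1/C$. Let $\gamma_l=n/d_l\in[1/C,C]$. With the convention $c_{L+1}=1$, consider
$$\mathbf G=\Big(\sum_{l=1}^Lc_lM_l-z\Big)^{-1},\qquad \frac{c_l}{c_{l+1}}=1-\frac1{d_l}\sum_{k\le l}c_k\operatorname{Tr}M_k\mathbf G\quad(1\le l\le L).\tag{4.1}$$

### 4.1. General results

**Proposition 4.1.** *The system (4.1) has a unique holomorphic solution on $\mathbb C^+$ with $\Im c_l<0$ and $c_l(z)\to1$ as $|z|\to\infty$. Moreover $\mathbf G(z)=\int(t-z)^{-1}\Omega(dt)$, where $\Omega$ is a positive semi-definite matrix measure of mass $I$ supported in $[-C,C]$.*

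*Proof.* Given $c$ with $\Im c_l\le0$, set $g_l=\operatorname{Tr}M_l\mathbf G$. By (1.1), $g_l\in\mathbb C^+$, unless $M_l=0$ and $g_l=0$. Define $t_1=g_1/d_1$ and
$$d_lt_l=g_l+\frac{d_{l-1}t_{l-1}}{1+c_lt_{l-1}},\qquad \Psi_z(c)_l=\frac1{1+t_l+\dots+t_L}.$$
If $t\in\mathbb C^+$, then $t/(1+c_lt)=(1/t+c_l)^{-1}\in\mathbb C^+$. Hence
$$\Im t_l\ge\Im g_l/d_l\ge0,\tag{4.2}$$
and $\Im\Psi_z(c)_l<0$.

At a fixed point, $t_l=1/c_l-1/c_{l+1}$ and $1+c_lt_{l-1}=c_l/c_{l-1}$. The recursion then reads $d_lc_lt_l=\sum_{k\le l}c_kg_k$, which is (4.1). The same computation shows that a solution of (4.1) is a fixed point.

For complex $z$ with $|z|\ge C$, we have $\Psi_z(c)_l=1+O(1/|z|)$ on the polydisc of radius $1$ around $(1,\dots,1)$. By Cauchy's estimates, $\Psi_z$ is a contraction of the polydisc of radius $1/2$. This gives uniqueness. It also shows that the iterates started at $(1,\dots,1)$ converge for $|z|\ge C$, to a limit that is real for real $z$.

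On $\mathbb C^+$ these iterates take values in half-planes, so they form a normal family. By Vitali's theorem they converge on all of $\mathbb C^+$, and the limit is a fixed point. Finally $\Im\mathbf G\succeq0$, and near infinity $\mathbf G$ is holomorphic, real on the real axis and equivalent to $-I/z$. The Nevanlinna representation gives $\Omega$. ∎

We define $\chi=\frac1n\operatorname{Tr}\Omega$, and
$$s_l=\frac{c_l}{c_{l+1}},\quad t_l=\frac1{c_l}-\frac1{c_{l+1}},\quad \kappa=|c_L|,\quad \tau=\Im t_L,\quad \eta_*=\eta+\kappa^2\tau .$$
Thus $-\Im c_L=\kappa^2\tau$ and $\kappa\tau\le1$. The last equation of (4.1) reads $c_L=1-\gamma_L-\gamma_Lzg_\chi$, so
$$\eta_*=\eta+\gamma_L\Im\big(zg_\chi(z)\big).\tag{4.3}$$

**Lemma 4.2.**

1. *$|s_l|\le C$. In particular $\kappa\le C$ and $|c_l|\le C\kappa$ for $l\le L$.*
2. *$\Im g_\chi\le C\tau$ and $\|\mathbf G\|\le C/\eta_*$.*
3. *$\chi$ is supported in $[0,C]$, has a density at most $Ct^{-1/2}$ on $(0,\infty)$, and satisfies $\chi(\{0\})\le(1-1/\gamma_L)_+$.*

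*Proof.* By (4.2), $|\Im c_l|\ge|c_l|^2\Im g_l/d_l$. By (1.1), $\Im g_l\ge|\Im c_l|\,\|M_l^{1/2}\mathbf GM_l^{1/2}\|_F^2$. Therefore
$$|c_l|^2\|M_l^{1/2}\mathbf GM_l^{1/2}\|_F^2\le d_l .$$
This gives $|c_lg_l|\le\sqrt{nd_l}$, and (1) follows from (4.1). Assertion (2) follows from (4.2), (1.1) and $M_L\succeq1/C$.

For $l=L$ the same inequality gives $|c_Lg_\chi|\le C$. With $w=-zg_\chi$, this reads $|w(1-\gamma_L+\gamma_Lw)|\le C|z|$. So $w$ is within $C|z|^{1/2}$ of $0$ or of $1-1/\gamma_L$. Letting $z\to0$ vertically gives $\chi(\{0\})\in\{0,1-1/\gamma_L\}$. Moreover $0\le\Im(zg_\chi)\le C|z|^{1/2}$. This function is $\pi$ times the Poisson integral of $t\chi(dt)$, which proves (3). ∎

### 4.2. Link with the free convolution

**Proposition 4.3.** *Suppose that $M_1=\mathfrak b_2\cdots\mathfrak b_LA$ and $M_l=\mathfrak b_{l+1}\cdots\mathfrak b_L\mathfrak a_lI$ for $l\ge2$, with $A\succeq0$ and $\mathfrak a_l,\mathfrak b_l\ge0$. Then $\chi=\chi^{(L)}$, where*
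$$\chi^{(1)}=\mathrm{MP}(\gamma_1)\boxtimes\mu_A,\qquad \chi^{(l)}=\mathrm{MP}(\gamma_l)\boxtimes(\mathfrak a_l+\mathfrak b_l\chi^{(l-1)}).$$

*Proof.* We work with large $|z|$, where the contraction argument requires no lower bound on $M_L$. If $\mathfrak b_L\ne0$, then $(c_l/c_L)_{l<L}$ solves the system of depth $L-1$ at the point $(z/c_L-\mathfrak a_L)/\mathfrak b_L$. By induction,
$$g_\chi(z)=\int\frac{\chi^{(L-1)}(dt)}{c_L(\mathfrak a_L+\mathfrak b_Lt)-z}.$$
This identity is obvious if $\mathfrak b_L=0$. Since $c_L=1-\gamma_L-\gamma_Lzg_\chi$, it is the equation of the free convolution. The case $L=1$ is the same. ∎

## 5. Multi-layer neural network model

### 5.1. Setting

Starting from data $X_0\in\mathbb R^{d_0\times n}$, define for $1\le l\le L$
$$X_l=f_l\big(W_lX_{l-1}/\sqrt{d_{l-1}}+B_l\big)+B_l'\in\mathbb R^{d_l\times n}.$$
For $0\le l\le L$, set $K_l=X_l^\top X_l/d_l$. Let $\Phi_l$ be the map of Section 3 for layer $l$. The infinite-width kernels are $\bar K_0=K_0$ and $\bar K_l=\Phi_l(\bar K_{l-1})$.

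**Assumptions 5.1.**

1. The matrices $W_l,B_l,B_l'$ are independent, with i.i.d. centered Gaussian entries of variances $\sigma_{W_l}^2>0$ and $\sigma_{B_l}^2,\sigma_{B_l'}^2\ge0$. The depth, the variances and the activations do not depend on $n$.
2. The $f_l$ are Lipschitz and non-constant. Either $f_L$ is not affine, or $\sigma_{B_L}+\sigma_{B'_L}>0$.
3. The ratios $\gamma_l=n/d_l$ belong to $[1/C,C]$ for $1\le l\le L$.
4. $X_0$ is deterministic and $K_0$ is regular.
5. $\|\bar K_l\|\le C$ for all $l$.

**Remark 5.2.** Assumption (4) says that $\|K_0\|$ is bounded, that no sample is too short, and that no two samples are almost parallel. It is implied by the approximate orthogonality of [Cho23]. Random data are handled by conditioning.

By Lemma 3.1(2), Assumption (5) only asks that the mean vectors $m$ have bounded norms. This is automatic if the activations are odd. It also holds under the hypotheses of [Cho23]: $\sum_a((K_0)_{aa}-q)^2\le C$ for some fixed $q>0$, and the activations are Gaussian centered at the variances generated by $q$. Indeed $m_a$ and $\Phi(K)_{aa}$ are Lipschitz functions of $K_{aa}$, so the bound on the diagonal propagates and controls $\|m\|$. The centered ReLU is an example.

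All the $\bar K_l$ are regular. Let $\bar m_l,\bar D_l,\bar N_l,\bar\Gamma_l$ be the objects of Section 3 for layer $l$, evaluated at $\bar K_{l-1}$. All differentials below are taken at this point, and $\|\bar m_l\|^2\le\|\bar K_l\|\le C$. Set
$$\bar U_l=\bar D_{l+1}\cdots\bar D_L,\qquad M_1=\bar U_1\bar K_1\bar U_1,\qquad M_l=\bar U_l\bar N_l\bar U_l\quad(l\ge2).\tag{5.1}$$
Empty products equal $I$. By Lemma 3.1(3), Section 4 applies. It defines $c_l$, $\mathbf G$ and $\chi$.

We also need a correction of rank at most $L^2$. For $1\le k<l\le L$, define
$$(p_{kl})_a=(\bar\Gamma_l)_{aa}\,(\bar D_{k+1}\cdots\bar D_{l-1})_{aa}^2\,(\bar K_k)_{aa},\qquad P_l=\sum_{1\le k<l}\frac{p_{kl}p_{kl}^\top}{d_k},$$
$$\mathbf G^\sharp=\Big(\sum_lc_l(M_l+\bar U_lP_l\bar U_l)-z\Big)^{-1}.\tag{5.2}$$
Then $P_l\succeq0$, $\|P_l\|\le C$ and $\|\mathbf G^\sharp\|\le C/\eta_*$.

### 5.2. Propagation of regularity

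Given the preceding layers, the rows of $X_l$ are i.i.d. copies of the vector $y$ of Section 3 with $K=K_{l-1}$. We denote their conditional mean by $m_l$ and their conditional second moment by $\Sigma_l=\Phi_l(K_{l-1})$.

**Lemma 5.3.** *W.o.p., every $K_l$ is regular, $\|m_l\|+\|\Sigma_l\|\le C$ and $\Sigma_L\succeq1/C$. Moreover $\|K_l-\bar K_l\|_{\max}+\|\Sigma_l-\bar K_l\|_{\max}\prec n^{-1/2}$.*

*Proof.* We argue by induction, adding the claim that $\sum_a(K_l-\bar K_l)_{aa}^2\le C$ w.o.p. Condition on the first $l-1$ layers.

By smoothness, $\|m_l-\bar m_l\|\le C$, $\sum_a(\Sigma_l-\bar K_l)_{aa}^2\le C$ and $\|\Sigma_l-\bar K_l\|_{\max}\prec n^{-1/2}$. So the rows satisfy Lemma 2.2, and Lemma 2.1 gives $\|K_l-\Sigma_l\|_{\max}\prec n^{-1/2}$. The rows are also uniformly sub-Gaussian, by Gaussian concentration. The standard net argument then gives $\|K_l\|\le C$ w.o.p., and $K_l$ is regular.

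The square root of $\sum_a\big(\sqrt{(K_l)_{aa}}-\sqrt{(\Sigma_l)_{aa}}\big)^2$ is a $Cn^{-1/2}$-Lipschitz function of the Gaussian variables of the layer. Its second moment is at most $C\sum_a\operatorname{Var}(K_l)_{aa}\le C$. It is therefore bounded w.o.p., which proves the additional claim. The lower bound on $\Sigma_L$ is Lemma 3.1(3). ∎

### 5.3. Martingale expansion of the covariances

List the rows of $X_1$, then those of $X_2$, and so on, as $y_1,y_2,\dots$. Let $\mathcal F_j=\sigma(y_1,\dots,y_j)$, $J_0=0$ and $J_k=d_1+\dots+d_k$. The neuron $j$ belongs to layer $k$ if $J_{k-1}<j\le J_k$. In this case we set
$$\xi_j=(y_jy_j^\top-\Sigma_k)/d_k .$$
Section 2.3 is used with $\mathcal F=\mathcal F_{j-1}$ and $y=y_j$. We write $\delta Z(j)=Z(j)-Z(j-1)$.

Let $\Xi_k(j)$ be the sum of the $\xi_i$ over the neurons $i\le j$ of layer $k$. Define $V_0=0$ and
$$V_l(j)=\Phi_l'[V_{l-1}(j)]+\Xi_l(j).$$
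We have $\|\Xi_k(j)\|\le\|K_k\|+\|\Sigma_k\|$ and $\|\Xi_k(j)\|_{\max}\prec n^{-1/2}$. So Lemma 3.2(2) gives
$$\|V_l(j)\|+\sqrt n\|V_l(j)\|_{\max}\prec1 .$$
For $j\ge J_l$, $V_l(j)$ is constant. Since $K_l=\Phi_l(K_{l-1})+\Xi_l(J_l)$, Taylor's formula and induction give
$$\|K_l-\bar K_l-V_l(j)\|_{\max}\prec1/n\qquad(j\ge J_l).\tag{5.3}$$

For $l\ge2$, define two martingales, where $V=V_{l-1}$:
$$\tilde D_l(j)=\bar D_l+D_l'[V(j)],$$
$$\tilde N_l(j)=\bar N_l+P_l+N_l'[V(j)]+2\sum_{i\le j}\bar\Gamma_l\big(V(i-1)\circ\delta V(i)\big)\bar\Gamma_l .$$
They are constant for $j\ge J_{l-1}$.

**Proposition 5.4.**

1. *The increments of $\tilde D_l$ and $\tilde N_l$ are negligible, and $\|\tilde D_l(j)-\bar D_l\|+\|\tilde N_l(j)-\bar N_l-P_l\|\prec n^{-1/2}$.*
2. *For $j\ge J_{l-1}$,*
$$\Sigma_l=\tilde D_lK_{l-1}\tilde D_l+\tilde N_l+m_lm_l^\top+R_l,\qquad \|R_l\|_F\prec n^{-1/2}.$$

*Proof.* (1) For a neuron of layer $k<l$, we have $\delta V=\Phi_{l-1}'\cdots\Phi_{k+1}'[\xi_j]$. Moreover $\|V\circ X\|\le\|V\|\|X\|_\circ$ and $\|V\circ X\|_F\le\|V\|_{\max}\|X\|_F$. By Lemma 3.2(1) and (2), the increments have the form treated in Lemma 2.3(1). The norm estimate follows from Lemma 2.1.

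(2) By (5.3), $\|D_l(K_{l-1})-\tilde D_l\|\prec1/n$. So the middle term of (3.1) is reproduced with an error $O_\prec(n^{-1/2})$ in Frobenius norm. For the last term, introduce
$$\omega_{ab}=n^{-1/2}+\sum_{k=0}^L|(\bar K_k)_{ab}|+\sum_{k=1}^L\big(|(\bar m_k)_a|+|(\bar m_k)_b|\big).$$
Then $\omega_{ab}\le C$ and $\sum_{a,b}\omega_{ab}^2\le Cn$. It suffices to show that $(N_l(K_{l-1})-\tilde N_l)_{ab}\prec\omega_{ab}/n$.

By (5.3) and Lemma 3.2(3) and (4), up to such an error,
$$N_l(K_{l-1})=\bar N_l+N_l'[V]+\bar\Gamma_l(V\circ V)\bar\Gamma_l .$$
Also $V\circ V=2\sum_iV(i-1)\circ\delta V(i)+\sum_i\delta V(i)^{\circ2}$. It remains to compare $\bar\Gamma_l\big(\sum_i\delta V(i)^{\circ2}\big)\bar\Gamma_l$ with $P_l$.

Take $i$ in layer $k$, and let $\Pi=\bar D_{k+1}\cdots\bar D_{l-1}$. Lemma 3.2(3) and the bound $(\Sigma_k)_{ab}\prec\omega_{ab}$ give
$$\delta V(i)_{ab}=\Pi_{aa}\Pi_{bb}\,y_{i,a}y_{i,b}/d_k+O_\prec(\omega_{ab}/n).$$
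By Lemmas 2.1, 3.1(4) and 5.3, the average of $y_{i,a}^2y_{i,b}^2$ over layer $k$ is $(\bar K_k)_{aa}(\bar K_k)_{bb}+O_\prec(\omega_{ab})$. Squaring and summing, layer $k$ contributes $(p_{kl})_a(p_{kl})_b/d_k+O_\prec(\omega_{ab}/n)$. ∎

## 6. Interpolation between the network and its equivalent

In this section $\varepsilon\in(0,1)$ is fixed and $z$ satisfies
$$\eta\ge n^{-C},\qquad |z|\le n^C,\qquad n\eta\tau\ge n^\varepsilon.\tag{6.1}$$

### 6.1. Setting

A *state* is a pair $(k,j)$ with $1\le k\le L$ and $J_{k-1}\le j\le J_k$. At this state, set $\tilde U_l=\tilde D_{l+1}(j)\cdots\tilde D_L(j)$ and
$$Y=\frac1{d_k}\sum_{J_{k-1}<i\le j}y_iy_i^\top+s_k\frac{J_k-j}{d_k}\Sigma_k,$$
$$H=c_{k+1}\tilde U_kY\tilde U_k+\sum_{k<r\le L}c_r\tilde U_r\tilde N_r\tilde U_r-z .$$
We also follow the test matrices
$$T_k=\tilde U_k\Sigma_k\tilde U_k,\qquad T_l=\frac{c_{k+1}}{c_l}\tilde U_kY\tilde U_k+\sum_{k<r\le l}\frac{c_r}{c_l}\tilde U_r\tilde N_r\tilde U_r\quad(l>k).$$
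Their norms are at most $C$ w.o.p. At the first state $H^{-1}=\mathbf G^\sharp$, and at the last state $H=K_L-z$. We omit $k$ from the notation when the layer is understood.

Choose $C_0\ge1$ such that $\|\Sigma_L\|\le C_0$ w.o.p., and define
$$\eta_j=\frac\eta{C_0}+\kappa^2\tau\min\Big(1,\frac{J_L-j}{d_L}\Big),\qquad \phi_j^2=\frac{\eta_0}{n\eta_j}.$$
Until the last layer begins, $\eta_j=\eta_0\asymp\eta_*$ and $\phi_j^2=1/n$. From (6.1) and $\kappa\tau\le1$ we get $\kappa^2\tau/n\le n^{-\varepsilon}\eta$. Hence
$$\eta_{j-1}\le2\eta_j,\quad \frac1n\le\phi_j^2\le Cn^{-\varepsilon},\quad \frac{\kappa^2\tau}{n\eta_j}\le\phi_j^2,\quad \frac\kappa{n\eta_j}\le\phi_j,\quad \sum_j\phi_j^2\le C\log n.\tag{6.2}$$
For the last bound, use $\phi_j^2\le1/n+C(\eta_{j-1}-\eta_j)/\eta_j$.

**Lemma 6.1.** *W.o.p., $-\Im H\succeq\eta_j/C$ at every state. In the last layer we also have $-\Im H\succeq\eta_j\Sigma_L$.*

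*Proof.* For $k=L$, $-\Im H=\eta+\kappa^2\tau\frac{J_L-j}{d_L}\Sigma_L$, and Lemma 5.3 applies.

For $k<L$, all the $c_r$ with $r\le L$ lie in the lower half-plane, and $|c_r|\le C\kappa$. Moreover $\bar N_r+P_r\succeq0$ and $\bar N_L\succeq1/C$. Proposition 5.4(1) thus gives
$$-\Im H\succeq\eta+\kappa^2\tau/C-O_\prec(\kappa n^{-1/2}).$$
The error is absorbed, since $\eta_*\ge\kappa\sqrt{\eta\tau}\ge\kappa n^{-1/2+\varepsilon/2}$. ∎

We set $G=H^{-1}$ when the first conclusion of the lemma holds at the current state, and $G=0$ otherwise. Define
$$\Lambda_0=\frac1n\operatorname{Tr}(G-\mathbf G),\qquad \Lambda_l=\frac1{d_l}\operatorname{Tr}T_lG-t_l\quad(l\ge k).$$
A state is *good* if $|\Lambda_0|\le\tau$ and $|\Lambda_k|\le n^{-\varepsilon/2}\tau$.

At a good state, (1.1) and Lemma 4.2(2) give $\|G\|_F^2\le Cn\tau/\eta_j$. Together with $\|G\|\le C/\eta_j$, this shows that $\mathfrak g=\|G\|_F/n$ satisfies
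$$\kappa\mathfrak g\le C\phi_j,\qquad \mathfrak g\le C\phi_j/\eta_j,\qquad \kappa n\mathfrak g^2\le C/\eta_j.\tag{6.3}$$

### 6.2. Addition of one neuron

Let $j$ belong to layer $k$. Unmarked matrices are evaluated at $j-1$, and a superscript $+$ indicates the value at $j$. We abbreviate
$$d=d_k,\quad c=c_k,\quad s=s_k,\quad t=t_k,\quad T=T_k,\quad \Lambda=\Lambda_k,\quad \phi=\phi_j,\quad v=\tilde U_ky_j .$$
Thus $\mathbb E[vv^\top\mid\mathcal F_{j-1}]=T$.

Expand the products in the definitions of $H$ and $T_l$. Every term containing an increment of some $\tilde D_l$ or $\tilde N_l$ is negligible, by Proposition 5.4(1) and Lemma 2.3. Therefore
$$H^+=H+\frac1d(c_{k+1}vv^\top-cT)+\kappa E,\tag{6.4}$$
where $E$ is symmetric and negligible, and $E=0$ if $k=L$. In the same way, each $A=T_l$ satisfies
$$A^+=A+\frac\theta d(vv^\top-sT)+E_A,\tag{6.5}$$
with $E_A$ negligible. Here $\theta=c_{k+1}/c_l=O(1)$ for $l>k$, and $\theta=0$ for $l=k$. A deterministic symmetric $A$ with $\|A\|\le1$ satisfies (6.5) with $\theta=0$ and $E_A=0$.

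**Lemma 6.2.** *Let $A$ be one of these matrices, and let $\tilde c=c/(1+c\Lambda)$. On the event that the state $j-1$ is good,*
$$\operatorname{Tr}A^+G^+-\operatorname{Tr}AG=\Lambda\Big[\frac{c\tilde c}d\operatorname{Tr}GAGT+\theta\Big(\frac{s^2}{1+c\Lambda}-s\Big)\Big]+x_j,$$
*where $x_j\prec\phi/\eta_j$ and $\mathbb E[x_j\mid\mathcal F_{j-1}]\prec\phi^2/\eta_j$.*

*Proof.* Let $e=\phi^2/\eta_j$, and call a variable *admissible* if it satisfies the two bounds claimed for $x_j$. Any $O_\prec(e)$ variable is admissible. We shall use $\kappa\mathfrak g^2\le Ce$, $\phi\ge n^{-1/2}$ and $|c\Lambda|\le Cn^{-\varepsilon/2}$.

Set $F=-cT/d+\kappa E$ and $G^\circ=(H+F)^{-1}=(I+GF)^{-1}G$. Then $\|F\|\prec\kappa/n$ and $\|GF\|_F\prec\phi$. Consequently
$$\|G^\circ\|\prec1/\eta_j,\qquad \|G^\circ\|_F+\|G^\circ v\|+\|Gv\|\prec n\mathfrak g .$$
Let $q=v^\top G^\circ v/d$. The Sherman-Morrison formula and the identity $1/c=1/c_{k+1}+t$ give
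$$G^+=G^\circ-\frac{\hat c}dG^\circ vv^\top G^\circ,\qquad \hat c=\frac c{1+c(q-t)}.\tag{6.6}$$
Since $G^\circ-G=-GFG^\circ$, we have
$$q-t=\Lambda+\zeta+O_\prec(\kappa\mathfrak g^2),\qquad \zeta=\frac1d(v^\top Gv-\operatorname{Tr}GT)\prec\mathfrak g,$$
and $\zeta$ is conditionally centered. It follows that
$$\hat c=\tilde c-\tilde c^2\zeta+O_\prec(\kappa\phi^2),\qquad \|G^+-G\|_1\prec\kappa n\mathfrak g^2\le Cne.\tag{6.7}$$
Put $Q=GAG$ and $b=\operatorname{Tr}QT/d$. By (6.3), $\kappa\|Q\|_F/n\prec\phi/\eta_j$ and $\kappa b\prec1/\eta_j$. We split the increment into four terms.

*First term.* From $G^\circ-G=-GFG+GFG^\circ FG$ we obtain
$$\operatorname{Tr}A(G^\circ-G)=cb-\kappa\operatorname{Tr}QE+O_\prec(e).$$
The variable $\kappa\operatorname{Tr}QE$ is admissible because $E$ is negligible.

*Second term.* We have $\|(G^\circ-G)v\|\prec\kappa\mathfrak g/\eta_j$. Therefore
$$\frac1dv^\top G^\circ AG^\circ v=b+\zeta'+O_\prec(\kappa\mathfrak g^2/\eta_j),$$
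where $\zeta'=(v^\top Qv-\operatorname{Tr}QT)/d$ is centered and $\kappa\zeta'\prec\phi/\eta_j$. By (6.6) and (6.7),
$$\operatorname{Tr}A(G^+-G^\circ)=-\tilde cb-\tilde c\zeta'+\tilde c^2b\zeta+O_\prec(e).$$
The two centered terms are admissible. Together with the first term, this leaves $(c-\tilde c)b=\Lambda c\tilde cb$.

*Third term.* By (6.7), $\operatorname{Tr}E_AG^+=\operatorname{Tr}E_AG+O_\prec(e)$. This is admissible by (6.3).

*Fourth term.* Using (6.6) and $1-ct=s$,
$$\frac1dv^\top G^+v=st+\frac{s^2(q-t)}{1+c(q-t)}=st+\frac{s^2\Lambda}{1+c\Lambda}+\frac{s^2\zeta}{(1+c\Lambda)^2}+O_\prec(e).$$
The term containing $\zeta$ is admissible. By (6.7), $\operatorname{Tr}TG^+/d=t+\Lambda+O_\prec(e)$. Hence $\frac\theta d\operatorname{Tr}(vv^\top-sT)G^+$ gives the remaining part of the bracket, up to an admissible variable. ∎

### 6.3. Estimates for traces

**Proposition 6.3.** *W.o.p. all the states are good. At every state, for any deterministic symmetric $A$ with $\|A\|\le1$,*
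$$|\operatorname{Tr}A(G-\mathbf G)|+n\sum_{l\ge k}|\Lambda_l|\prec1/\eta_j.\tag{6.8}$$

*Proof.* Since $1/(n\eta_j)\le C_0n^{-\varepsilon}\tau$, the bound (6.8) with $A=I$ implies that the state is good w.o.p. We proceed by induction on the layers.

*The first state.* By (4.1), $d_lt_l=\operatorname{Tr}\mathbf T_l\mathbf G$ with $\mathbf T_l=\sum_{r\le l}(c_r/c_l)M_r$. The differences $T_l-\mathbf T_l$ and $\mathbf G^\sharp-\mathbf G$ have bounded rank, and their norms are at most $C$ and $C/\eta_0$ respectively. This proves (6.8).

*Inside layer $k$.* Assume (6.8) at $(k,J_{k-1})$, and stop all processes at the first state of the layer that is not good. Lemma 6.2 with $A=T_k$ gives
$$\Lambda_k(j)=Z_j+\sum_{J_{k-1}<i\le j}a_i\Lambda_k(i-1),$$
where $Z_j=\Lambda_k(J_{k-1})+\sum_{J_{k-1}<i\le j}x_i/d$ and $a_i=c\tilde c\,d^{-2}\operatorname{Tr}(GT)^2$ is evaluated at $i-1$. The sequence $\eta_i$ is non-increasing, so Lemma 2.1 and (6.2) give $Z_j\prec1/(n\eta_j)$.

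If $k<L$, then $|a_i|\le C\kappa^2\mathfrak g^2\le C/n$ w.o.p. If $k=L$, we need the exact constant. Lemma 6.1 and (1.1) give
$$|\operatorname{Tr}(GT)^2|\le\operatorname{Tr}TGTG^*\le\frac{\Im\operatorname{Tr}TG}{\eta_{i-1}}\le\frac{d\tau(1+n^{-\varepsilon/2})}{\eta_{i-1}}.$$
Since $\kappa^2\tau/d=\eta_{i-1}-\eta_i$, we get
$$|a_i|\le(1+Cn^{-\varepsilon/2})\log\frac{\eta_{i-1}}{\eta_i}.$$
The ratios $\eta_i/\eta_j$ are polynomially bounded. So in both cases, w.o.p.,
$$\prod_{i<r\le j}(1+|a_r|)\le C\frac{\eta_i}{\eta_j},\qquad \sum_i|a_i|\le C\log n .$$
The discrete Grönwall inequality yields
$$|\Lambda_k(j)|\le|Z_j|+C\sum_{i\le j}|a_i||Z_{i-1}|\frac{\eta_i}{\eta_j}\prec\frac1{n\eta_j}.$$

For the other test matrices, the bracket in Lemma 6.2 is $O_\prec(n\phi_j^2)$ by (6.3). Its product with $\Lambda$ is therefore $O_\prec(\phi_j^2/\eta_j)$. Lemma 2.1 now proves (6.8) up to and including the stopping index. The state at this index is thus good w.o.p., so no stopping occurs.

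*Change of layer.* Compare the states $(k,J_k)$ and $(k+1,J_k)$, marking the second with $+$. By Proposition 5.4(2),
$$H^+-H=c_{k+1}\tilde U_{k+1}\big(R_{k+1}+m_{k+1}m_{k+1}^\top\big)\tilde U_{k+1}.\tag{6.9}$$
For $l>k$ we have $T_l^+-T_l=(H^+-H)/c_l$, whose trace norm is $O_\prec(1)$.

In $G^+-G=-G(H^+-H)G^+$, the part containing $R_{k+1}$ has trace norm at most
$$C\kappa\|G\|_F\|R_{k+1}\|_F\|G^+\|\prec1/\eta_0,$$
because $\kappa\|G\|_F\le C\sqrt n$. The other part has rank at most one, so its trace norm equals its spectral norm. This is $O_\prec(1/\eta_0)$, since $\|G\|+\|G^+\|\le C/\eta_0$. Hence $\|G^+-G\|_1\prec1/\eta_0$, and (6.8) passes to the next layer. ∎

### 6.4. Estimates for quadratic forms

For a deterministic unit vector $x\in\mathbb R^n$, set
$$\vartheta_x=\max_l|x^\top\mathbf G^\sharp\bar U_l\bar m_l|\le C\max_l\|\bar m_l\|/\eta_* .$$

**Proposition 6.4.** *If $|z|\le C$ and $n\eta\eta_*\ge n^\varepsilon$, then*
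$$x^\top\big((K_L-z)^{-1}-\mathbf G^\sharp\big)x\prec\eta_*^{-C}\big((n\eta)^{-1/2}+\vartheta_x^2\big).$$

*Proof.* For bounded $z$, we have $\eta\le C\Im g_\chi\le C\tau$ and $\eta_*\le C\min(1,\tau)$. So (6.1) holds with $\varepsilon/2$, and Proposition 6.3 applies. In the notation of Lemma 6.2, it gives $\kappa\Lambda\prec\phi$ by (6.2), and hence $\hat c=c+O_\prec(\kappa\phi)$.

Let $x'$ be predictable, and let $\mathsf W=\|Gx\|\|Gx'\|$. We have $x^\top G^\circ v=x^\top Gv+O_\prec(\phi\|Gx\|)$, and likewise for $x'$. Thus (6.6) gives
$$x^\top(G^+-G)x'=-\frac cdx^\top G(vv^\top-T)Gx'-\kappa x^\top GEGx'+O_\prec(\kappa\phi\mathsf W/n).\tag{6.10}$$
This increment is $O_\prec(\kappa\mathsf W/n)$, and its conditional mean is $O_\prec(\kappa\phi\mathsf W/n)$.

*Before the last layer.* Write $\prec_*$ for $\prec$ up to a factor $\eta_*^{-C}$, and set $\vartheta=\vartheta_x+n^{-1/2}$. Define
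$$w_l(j)=\bar U_l\big(\bar m_l+m_l'[V_{l-1}(j)]\big),$$
where $m_l'$ is the differential of the mean map. Then $\|w_l\|\prec1$. For $j\ge J_{l-1}$, the vector $w_l$ is constant, and $\|w_l-\tilde U_lm_l\|\prec n^{-1/2}$ by (5.3). We claim that up to the state $(L,J_{L-1})$,
$$x^\top Gw_l\prec_*\vartheta\quad\text{for all }l,\qquad x^\top(G-\mathbf G^\sharp)x\prec_*n^{-1/2}+\vartheta^2.\tag{6.11}$$
This holds at the first state.

Inside a layer $k<L$, (6.10) and Lemma 2.1 show that $x^\top Gx$ and the $x^\top Gw_l$ with $l\le k$ vary by $O_{\prec_*}(n^{-1/2})$. For $l>k$, we have $\delta w_l=A\hat y_j/n$ with a deterministic bounded diagonal matrix $A$. This is because the diagonal of $\Phi'[X]$ depends entry by entry on that of $X$. The increment of $x^\top Gw_l$ is
$$x^\top(G^+-G)w_l+x^\top G\,\delta w_l+x^\top(G^+-G)\,\delta w_l .$$
The first term is covered by (6.10). The second is centered and $O_{\prec_*}(1/n)$.

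For the third, Lemma 2.2 gives $\|\delta w_l\|\prec n^{-1/2}$ and $v^\top G\,\delta w_l=\varpi+O_{\prec_*}(n^{-1/2})$, with $\varpi\prec_*1$ predictable. Using (6.6) and $\|G^\circ-G\|\prec_*1/n$, this term equals
$$-\frac cd\,\varpi\,x^\top Gv+O_{\prec_*}(n^{-3/2}).$$
It is $O_{\prec_*}(1/n)$. The conditional mean of $x^\top Gv$ is $x^\top Gw_k+O_{\prec_*}(n^{-1/2})$, which has just been bounded by $\vartheta$. So the conditional mean of the third term is $O_{\prec_*}(\vartheta/n)$. Lemma 2.1 then propagates (6.11) through the layer.

At a change of layer, (6.9) gives
$$G^+-G=-c_{k+1}Gw_{k+1}w_{k+1}^\top G^++O_{\prec_*}(n^{-1/2}).$$
Testing against $x$ and $w_l$ gives $x^\top G^+w_l\prec_*\vartheta$. Testing against $x$ on both sides then gives the second part of (6.11).

*The last layer.* Stop when $x^\top Gx$ has moved by more than $1/\eta_*$ since the beginning of the layer. Before this time, (1.1) gives $\|Gx\|^2\le C/(\eta_*\eta_j)$. Over this layer, $\sum_j\eta_j^{-2}\le Cn/(\eta\eta_*)$ by telescoping. By (6.10), Lemma 2.1, Cauchy-Schwarz and (6.2), the displacement up to and including the stopping index is
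$$O_\prec\Big(\frac\kappa{n\eta_*}\Big(\sum_j\eta_j^{-2}\Big)^{1/2}\Big)=O_\prec\Big(\frac1{\eta_*\sqrt{n\eta\eta_*}}\Big).$$
Since $n\eta\eta_*\ge n^\varepsilon$, no stopping occurs w.o.p. Together with (6.11), this proves the proposition. ∎

## 7. Deterministic equivalent and consequences

Recall that $\mathbf G$ and $\chi$ are defined by (4.1) and (5.1), the matrix $\mathbf G^\sharp$ by (5.2), and $\eta_*$ by (4.3). Let $\mathcal G(z)=(K_L-z)^{-1}$.

**Theorem 7.1.** *Uniformly under Assumptions 5.1, the following estimates hold for any fixed $\varepsilon>0$ and $C_1>0$.*

1. *$\operatorname{Kol}(\mu_{K_L},\chi)\prec1/n$. In particular, w.o.p. and simultaneously for all $z\in\mathbb C^+$,*
$$|g_{\mu_{K_L}}(z)-g_\chi(z)|\le\frac{n^\varepsilon}{n\eta}.$$
2. *For any deterministic $A\in\mathbb C^{n\times n}$, and any $z$ with $\eta\ge n^{-C_1}$ and $|z|\le n^{C_1}$,*
$$\frac1n\operatorname{Tr}A\big(\mathcal G(z)-\mathbf G(z)\big)\prec\frac{\|A\|}{n\eta}.$$
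3. *For any deterministic unit vector $x\in\mathbb R^n$, and any $z$ with $|z|\le C_1$ and $n\eta\eta_*\ge n^\varepsilon$,*
$$x^\top\big(\mathcal G(z)-\mathbf G^\sharp(z)\big)x\prec\eta_*^{-C}\Big(\frac1{\sqrt{n\eta}}+\vartheta_x^2\Big),\qquad \vartheta_x=\max_l|x^\top\mathbf G^\sharp\bar U_l\bar m_l|.$$

*The term $\vartheta_x$ vanishes if the activations are odd. It also vanishes if the samples have the same norm and the activations are Gaussian centered, whatever their second Hermite coefficients.*

*Proof.* Assertion (3) is Proposition 6.4. In the two cases mentioned at the end, all the $\bar m_l$ are zero.

For (2), we may assume that $A$ is symmetric and $\|A\|\le1$. Fix $\varepsilon'\in(0,1/2)$, write $z=\lambda+i\eta$, and let $\varphi(u)=nu\,\Im g_\chi(\lambda+iu)$. If $\varphi(\eta)\ge n^{\varepsilon'}$, then (6.1) holds with $\varepsilon'/2$ by Lemma 4.2(2), and Proposition 6.3 gives the result.

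Otherwise, note that $\varphi$ is continuous and non-decreasing, and that it exceeds $n/2$ for $u\ge|\lambda|+C$. So $\varphi(u_1)=n^{\varepsilon'}$ for some $u_1\in(\eta,|\lambda|+C]$. The first case applies at $\lambda+iu_1$. With $A=I$ it gives $u_1\Im\operatorname{Tr}\mathcal G(\lambda+iu_1)\prec n^{\varepsilon'}$. The function $u\,\Im\operatorname{Tr}\mathcal G(\lambda+iu)$ is non-decreasing as well. The spectral representations therefore give, at $\lambda+iu$ with $u\le u_1$,
$$\|\partial_u\mathcal G\|_1+\|\partial_u\mathbf G\|_1\le\frac{\Im\operatorname{Tr}\mathcal G+\Im\operatorname{Tr}\mathbf G}u\prec\frac{n^{\varepsilon'}}{u^2}.$$
Integrating from $\eta$ to $u_1$ yields $\operatorname{Tr}A(\mathcal G-\mathbf G)\prec n^{\varepsilon'}/\eta$. Since $\varepsilon'$ is arbitrary, (2) follows.

For (1), take $A=I$. Stieltjes transforms are $\eta^{-2}$-Lipschitz, so a union bound over a polynomial grid makes (2) simultaneous in $z$. The rank of $K_L$ is at most $d_L$, so $\mu_{K_L}(\{0\})\ge(1-1/\gamma_L)_+$. Lemmas 4.2(3) and 5.3 give the remaining hypotheses of Lemma 8.1, which proves the bound in Kolmogorov distance. Finally, integration by parts gives $|g_\mu-g_\nu|\le\pi\operatorname{Kol}(\mu,\nu)/\eta$. ∎

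**Corollary 7.2.**

1. *W.o.p., the number of eigenvalues of $K_L$ in any interval $\mathcal I$ differs from $n\chi(\mathcal I)$ by at most $n^\varepsilon$.*
2. *Suppose that $\chi$ has a density at least $1/C$ on an interval $\mathcal I\subset[1/C,\infty)$ of length at least $1/C$. Then $\eta_*\ge1/C$ for $\Re z\in\mathcal I$. Every unit eigenvector $\mathbf u$ with eigenvalue in $\mathcal I$ satisfies $x^\top\mathbf u\prec n^{-1/2}$ for any deterministic unit vector $x$.*
3. *Replace Assumptions 5.1(4) and (5) by the following: $X_0$ is independent of the network and has i.i.d. centered Gaussian entries of variance $\sigma^2>0$, the ratio $\gamma_0=n/d_0$ belongs to $[1/C,C]$, and the activations are Gaussian centered as in Remark 5.2 with $q=\sigma^2$. Define $\bar K_l$ from $\bar K_0=\sigma^2I$, and write $\bar N_l=\mathfrak a_lI$ and $\bar D_l^2=\mathfrak b_lI$. Let*
$$\chi^{(0)}=\sigma^2\,\mathrm{MP}(\gamma_0),\qquad \chi^{(l)}=\mathrm{MP}(\gamma_l)\boxtimes(\mathfrak a_l+\mathfrak b_l\chi^{(l-1)}).$$
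*Then $\operatorname{Kol}(\mu_{K_L},\chi^{(L)})\prec1/n$. Moreover Theorem 7.1(3) holds with $\vartheta_x=0$, and $(\mathbf G^\sharp)^{-1}$ is the sum of $I/g_{\chi^{(L)}}$ and a multiple of $\mathbf 1\mathbf 1^\top$.*

*Proof.* Assertion (1) is immediate. In (2), the lower bound on $\eta_*$ follows from (4.3). Take $z=\lambda+in^{-1+\varepsilon}$, where $\lambda$ is the eigenvalue. Theorem 7.1(3) and a grid argument give $(x^\top\mathbf u)^2\le\eta\,\Im(x^\top\mathcal Gx)\prec n^{-1+\varepsilon}$.

For (3), view $X_0$ as the output of an additional linear layer with input $\sqrt nI_n$. All the infinite-width kernels of the extended network are multiples of $I$. Theorem 7.1 and Proposition 4.3 apply to it, and the vectors $p_{kl}$ are multiples of $\mathbf 1$. ∎

**Remark 7.3.** The speed $1/n$ cannot be improved. The measure $\chi$ has no atom outside $0$, so any non-zero eigenvalue forces $\operatorname{Kol}(\mu_{K_L},\chi)\ge1/(2n)$.

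For general approximately orthogonal data, this speed requires changing the equivalent of [Cho23]. Take $L=1$, $f=\sin$, $\sigma_W=1$, no bias, and $K_0=(1+n^{-1/2})I$. Then $\bar K_1=\frac12(1-e^{-2-2/\sqrt n})I$. The linearization of [Cho23] around variance $1$ is instead $\big(\frac12(1-e^{-2})+e^{-1}n^{-1/2}\big)I$. The two resulting measures have bounded supports, and their means differ by $(e^{-1}-e^{-2})n^{-1/2}+O(1/n)$. The linearized equivalent therefore has an error of order at least $n^{-1/2}$ in Kolmogorov distance.

The correction (5.2) is also necessary. In Corollary 7.2(3) with $L=1$ and a non-zero second Hermite coefficient, it changes $\mathbf 1^\top\mathbf G\mathbf 1/n$ by a quantity of order one at any fixed $z$.

**Remark 7.4.** Our results have the following limits.

- They lose a factor $n^\varepsilon$, where [Cho23] loses logarithms.
- They do not locate outliers or describe edge fluctuations.
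- Theorem 7.1(3) is optimal only where $\eta_*$ is of order one and $\vartheta_x$ is small enough. For one layer with centered rows, [MM26] is sharper near regular edges.
- For non-Gaussian random data, the equivalent is conditional on $X_0$.
- Assumptions 5.1 exclude uncentered activations such as the plain ReLU. They also exclude an affine last layer without bias, which [Cho23] allows.

## 8. Appendix: From Stieltjes transforms to the Kolmogorov distance

**Lemma 8.1.** *Let $\mu$ and $\chi$ be probability measures on $[0,C]$. Suppose that $\chi(\{0\})\le\mu(\{0\})$ and that $\chi$ has a density at most $Ct^{-1/2}$ on $(0,\infty)$. Suppose also that, for some $\alpha\ge1$,*
$$|g_\mu-g_\chi|(\lambda+i\eta)\le\frac\alpha{n\eta}\qquad\text{for }|\lambda|\le C+1,\quad n^{-4}\le\eta\le n.$$
*Then $\operatorname{Kol}(\mu,\chi)=O(\alpha\log n/n)$.*

*Proof.* Define
$$F_\nu^\eta(\lambda)=\int\Big(\frac12+\frac1\pi\arctan\frac{\lambda-t}\eta\Big)\nu(dt).$$
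Then $\partial_\eta F_\nu^\eta(\lambda)=\pi^{-1}\Re g_\nu(\lambda+i\eta)$. At $\eta=n$, both $F^\eta_\mu$ and $F^\eta_\chi$ equal $1/2+O(1/n)$. Integrating down to $\eta=n^{-4}$ gives $|F_\mu^\eta-F_\chi^\eta|=O(\alpha\log n/n)$.

For this $\eta$ and any probability measure $\nu$,
$$F_\nu(\lambda-n^{-3})-1/n\le F_\nu^\eta(\lambda)\le F_\nu(\lambda+n^{-3})+1/n .$$
If $\lambda\ge n^{-2}$, the mass of $\chi$ within distance $2n^{-3}$ of $\lambda$ is $O(1/n)$. This proves the bound for such $\lambda$.

If $0\le\lambda\le n^{-2}$, we use $\chi((0,n^{-2}])=O(1/n)$. On the one hand, $F_\mu(\lambda)\le F_\mu(n^{-2})\le F_\chi(\lambda)+O(\alpha\log n/n)$. On the other hand, $F_\mu(\lambda)\ge\chi(\{0\})\ge F_\chi(\lambda)-O(1/n)$. ∎
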